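\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tV}{\widetilde V}
\newcommand{\pto}{\stackrel{p}{\longrightarrow}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem*{theoremstar}{Theorem 3$^*$}

\begin{document}
\title{Limiting laws for spiked sample eigenvalues\\ with an arbitrary number of spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the eigenvalues of a sample covariance matrix built from $n$ observations with finite fourth moments, when the population has $k$ spikes. Hu, Zhang, Guo and Zhu proved a first-order limit for $k=o(n^{1/4})$ and, for geometrically separated spikes, asymptotic normality for $k=o(n^{1/5})$; for Gaussian data they allow $k=o(n^{1/3})$. We show that the first-order limit holds if and only if $k=o(n)$, with optimal rate $\sqrt{k/n}$, and that their normal limit holds for the $i$-th spike if and only if $i=o(\sqrt n)$. After an explicit change of centering and variance, asymptotic normality holds under a single condition on the population spectrum, which involves neither $k$ nor the dimension. This condition allows $k$ proportional to $n$. It reaches both the $n^{-1/2}$ scale of spike spacings and the $n^{-1/3}$ window of the phase transition, with no logarithmic loss. We also obtain an asymptotically normal estimator of each spike, and consistency of an information criterion for all $k=o(n)$.
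\end{abstract}

\section{Introduction}

Principal component analysis reads the strength of a signal from the leading eigenvalues of a sample covariance matrix. In high dimensions these eigenvalues are biased, and inference requires both their location and their fluctuations.

Let $x_1,\dots,x_n\in\mathbb R^p$ be independent centered observations whose covariance $\Sigma$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_p$. Let $d_1\ge d_2\ge\cdots$ be the eigenvalues of $S_n=n^{-1}\sum_lx_lx_l^\top$. In a spiked model \citep{J01}, the first $k$ population eigenvalues are the spikes and the others form the bulk. For fixed $k$ the behavior of $d_1,\dots,d_k$ is well understood \citep{BBP,BS06,P07,BY08,BY12,Z22}. Our starting point is the work of \citet{HZGZ}, which lets $k$ diverge. We ask how large $k$ can be in three of the problems considered there.

The first problem is the limit of $d_i$. \citet{HZGZ} found it for $k=o(n^{1/4})$ under four moments and for $k=o(n^{1/3})$ under normality. \citet{H18} reached $k=o(n)$ and the rate $\sqrt{k/n}$ for bounded perturbations, under invariance or strong concentration hypotheses. We show that with four moments, and with no upper bound or separation condition on the spikes, $k=o(n)$ is both necessary and sufficient.

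The second problem, which is our main concern, is asymptotic normality. Under four moments, \citet{CHP} treated $o(n^{1/6})$ divergent spikes, and \citet{HZGZ} treated $o(n^{1/5})$ geometrically separated ones. The widest range of $k$ known to us is that of \citet{D21}, who allows $\log(n/k)\gg\sqrt{\log n}$ for separated spikes that diverge fast enough over an identity bulk. \citet{JW} allow general spectra under a relative rank condition, which excludes bounded spikes when $p\asymp n$. For fixed $k$, an identity bulk and moments of all orders, \citet{BDWW} come within a factor $n^{\varepsilon}$ of the critical spacing and of the critical window. We prove one central limit theorem with no restriction on $k$, $p$ or $\|\Sigma\|$. It needs four moments and loses no factor at either critical scale.

The third problem is the estimation of $k$. Criteria of AIC type were studied for fixed $k$ by \citet{BCF} and \citet{CMC}, and by \citet{HZGZ} in the ranges of their first-order limit. We prove consistency of the latter criterion for $k=o(n)$.

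\textbf{Main contributions.} First, we determine the exact range of validity of the first-order limit and of the normal limit of $d_i$ in \citet{HZGZ} (Theorems \ref{t1} and \ref{t2}, Corollary \ref{c1}). Second, we give a corrected normal limit for an arbitrary number of spikes, with an estimator and a version for clusters (Theorems \ref{t3} and 3$^*$). Third, we extend the consistency of the information criterion (Theorem \ref{t4}).

Section \ref{s2} states the limit theorems and Section \ref{s3} treats the estimation of $k$. The proofs follow in the Supplementary Materials.

\section{Asymptotics of spiked sample eigenvalues}\label{s2}

We write $\|M\|$ and $\|M\|_F$ for the spectral and Frobenius norms, $\diag(M)$ for the vector of diagonal entries, and $|v|$ and $\|v\|_4$ for the $\ell^2$ and $\ell^4$ norms. Limits are taken as $n\to\infty$, and $p$, $k$, $\Sigma$ and the index $i$ may depend on $n$. ``With high probability'' means with probability tending to one. Write $\Sigma=\sum_j\lambda_ju_ju_j^\top$ with orthonormal $u_j$; zero eigenvalues are allowed.

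\begin{assumption}\label{a1}
$x_l=\Sigma^{1/2}y_l$, where $Y=[y_1,\dots,y_n]^\top$ has i.i.d.\ entries. Their law does not depend on $n$ and has mean $0$, variance $1$ and fourth moment $\nu_4<\infty$.
\end{assumption}

We regard $d_1\ge\dots\ge d_n$ as the eigenvalues of $Y\Sigma Y^\top/n$, and put $d_j=0$ for $j>n$. For $J\subset\{1,\dots,p\}$ and $\mu>0$ different from all $\lambda_j$ with $j\notin J$, define
\[
a_j=a_j(\mu)=\frac{\lambda_j}{\mu-\lambda_j},\qquad
\psi_J(\mu)=\mu\Big(1+\frac1n\sum_{j\notin J}a_j\Big),\qquad
N_J(\mu)=n\psi_J'(\mu)=n-\sum_{j\notin J}a_j^2 .
\]
The function $\psi_n$ of \citet{HZGZ} is $\psi_J$ with $J=\{1,\dots,k\}$.

\begin{assumption}\label{a2}
$1\le k<p$ and $\lambda_k>\lambda_{k+1}$. For a constant $\eta>0$, we have $p\le n/\eta$ and $\psi_n'(\lambda_k)\ge\eta$.
\end{assumption}

This is the usual condition of distant spikes, written for $\psi_n$ instead of its limit. Our first result gives the exact range of the first-order limit.

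\begin{theorem}\label{t1}
Under Assumptions \ref{a1} and \ref{a2}, the following are equivalent:
\[
\text{(a) }k=o(n);\qquad
\text{(b) }\max_{i\le k}\Big|\frac{d_i}{\psi_n(\lambda_i)}-1\Big|\pto0;\qquad
\text{(c) }\frac{d_k}{\psi_n(\lambda_k)}\pto1 .
\]
\end{theorem}

The next result gives the rate. It also covers the estimator used by \citet{HZGZ}, namely $\check\lambda_i=d_i/\{1+n^{-1}\sum_{j>k}d_j/(d_i-d_j)\}$.

\begin{theorem}\label{t2}
Suppose Assumptions \ref{a1} and \ref{a2} hold and $k=o(n)$. For every sequence $i\le k$,
\[
\frac{d_i-\psi_n(\lambda_i)}{\lambda_i}=O_p(\sqrt{k/n}).
\]
If also $\lambda_k\ge(1+\eta)\lambda_{k+1}$, then $\check\lambda_i/\lambda_i-1=O_p(\sqrt{k/n})$.
\end{theorem}

Under four moments, \citet{HZGZ} obtained the rate $k/\sqrt n$ for $k=o(n^{1/4})$ and spikes that are separated or of bounded multiplicity. The order $\sqrt{k/n}$ cannot be improved: it is attained by $d_1$ for $k\to\infty$ equal spikes over a zero bulk, by the semicircle law of \citet{BY88}.

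For the fluctuations we drop Assumption \ref{a2} and the distinction between spikes and bulk. Call the sequence of pairs $(J,\mu)$ \emph{admissible} if $N=N_J(\mu)$ satisfies
\begin{equation}\label{adm}
N>0,\qquad n+\sum_{j\notin J}a_j^3=o(N^{3/2}),\qquad n+\sum_{j\notin J}a_j^4=o(N^2).
\end{equation}
In particular $N\to\infty$. Since $N>0$ gives $\sum_{j\notin J}a_j^2<n$, a sufficient condition is
\begin{equation}\label{suff}
\liminf N/n>0\qquad\text{and}\qquad\max_{j\notin J}|a_j|=o(\sqrt n).
\end{equation}
All our theorems rest on the following lemma.

\begin{lemma}\label{key}
Suppose Assumption \ref{a1} holds and $(J,\mu)$ is admissible. Put $N=N_J(\mu)$, $\Sigma_0=\sum_{j\notin J}\lambda_ju_ju_j^\top$, $B=Y\Sigma_0Y^\top/n$ and $R=\mu\{\psi_J(\mu)I-B\}^{-1}$.
\begin{enumerate}
\item[(i)] With high probability $R$ exists, and the number of eigenvalues of $B$ above $\psi_J(\mu)$ equals $\#\{j\notin J:\lambda_j>\mu\}$.
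\item[(ii)] Let $m$ be fixed and let $U$ be a deterministic $p\times m$ matrix with $U^\top U=I$ and $\Sigma_0U=0$. Suppose that $(N/n)\sum_jU_{ja}U_{jb}U_{jc}U_{jd}\to\omega_{abcd}$ for all $a,b,c,d$. Then
\[
\frac{\sqrt N}{n}\big(U^\top Y^\top RYU-nI\big)\dto\Xi ,
\]
where $\Xi$ is a centered symmetric Gaussian matrix with
\[
\operatorname{Cov}(\Xi_{ab},\Xi_{cd})=\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}+(\nu_4-3)\omega_{abcd}.
\]
\item[(iii)] $\tr R=n+o_p(n/\sqrt N)$, $\ \tr R^2=\{1+o_p(1)\}n^2/N$, and $\|R\|=o_p(n/\sqrt N)$.
\end{enumerate}
\end{lemma}

Part (i) is a dimension-free version, in probability, of the exact separation theorem of \citet{BS99}. To prove the lemma we add the observations one at a time and compensate each by a deterministic shift, so that the resolvent is nearly a martingale. This device has precedents in the barrier method \citep{BSS,CT}, in the method of random characteristics \citep{SW}, and most closely in the interpolation of \citet{CM} for ridge regression. Here the resolvent is indefinite and close to singular. We control it through a closed system of equations for the traces of its first four powers, and we keep track of its signature.

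We now state the main theorem. With sums over $1\le j\le n$, $j\ne i$, define
\[
\hat\lambda_i=\frac{n}{\sum_j(d_i-d_j)^{-1}},\qquad
\hat N=\frac{\{\sum_j(d_i-d_j)^{-1}\}^2}{\sum_j(d_i-d_j)^{-2}} .
\]
The estimator $\hat\lambda_i$ is of the type studied by \citet{M08} and \citet{BD12}. Unlike $\check\lambda_i$, it includes the other spikes in the sum, so it does not require $k$.

\begin{theorem}\label{t3}
Suppose Assumption \ref{a1} holds with $\nu_4>1$, and $(\{i\},\lambda_i)$ is admissible. Put $N=N_{\{i\}}(\lambda_i)$ and $s^2=2+(\nu_4-3)(N/n)\|u_i\|_4^4$. Then
\[
\frac{n\{d_i-\psi_{\{i\}}(\lambda_i)\}}{\lambda_is\sqrt N}\dto\cN(0,1),\qquad
\frac{\sqrt N(\hat\lambda_i-\lambda_i)}{\lambda_is}\dto\cN(0,1),\qquad
\frac{\hat N}{N}\pto1 .
\]
\end{theorem}

The condition $\nu_4>1$ only keeps $s$ away from zero. The centering is the bias formula that \citet{L56} derived for fixed $p$. If $\nu_4=3$ or $\|u_i\|_4\to0$, then $(\hat N/2)^{1/2}(\hat\lambda_i/\lambda_i-1)$ is asymptotically standard normal, which gives confidence intervals with no nuisance parameter.

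By \eqref{suff}, a spike away from the phase transition only needs a relative distance $\gg n^{-1/2}$ from the other eigenvalues. Those may be arbitrarily many, bounded or not, and clustered among themselves. In the setting of \citet{HZGZ}, the theorem gives the following.

\begin{corollary}\label{c1}
Suppose Assumptions \ref{a1} and \ref{a2} hold, $\nu_4>1$, and $\lambda_j/\lambda_{j+1}\ge c_0>1$ for $1\le j\le k$ and a constant $c_0$. Let $i\le k$ and $\sigma^2(q)=2q+(\nu_4-3)q^2\|u_i\|_4^4$.
\begin{enumerate}
\item[(i)] If $q=\psi_n'(\lambda_i)-i/n$ has a positive lower limit, then
\[
\frac{\sqrt n\{d_i-\psi_n(\lambda_i)+i\lambda_i/n\}}{\lambda_i\sigma(q)}\dto\cN(0,1).
\]
\item[(ii)] The uncorrected statistic $\sqrt n\{d_i-\psi_n(\lambda_i)\}/\{\lambda_i\sigma(\psi_n'(\lambda_i))\}$ converges in law to $\cN(0,1)$ if and only if $i=o(\sqrt n)$.
\end{enumerate}
\end{corollary}

Thus the normal limit of $d_i$ in \citet[Theorem 3]{HZGZ} holds for all spikes exactly when $k=o(\sqrt n)$. The gap between $\lambda_k$ and $\lambda_{k+1}$ is not among their listed hypotheses, but their proof uses it, and the next theorem shows that some gap is needed. It treats multiple and nearly multiple spikes.

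\begin{theoremstar}
Suppose Assumption \ref{a1} holds. Let $J=\{r+1,\dots,r+m\}$ with $m$ fixed, let $i\in J$, and let $(J,\lambda_i)$ be admissible with $N=N_J(\lambda_i)$. Suppose that $\sqrt N(\lambda_{r+a}/\lambda_i-1)\to\pi_a\in\mathbb R$ for $a\le m$, and that the limits $\omega_{abcd}$ exist for $U=[u_{r+1},\dots,u_{r+m}]$. Then
\[
\Big(\frac{n\{d_{r+a}-\psi_J(\lambda_i)\}}{\lambda_i\sqrt N}\Big)_{a\le m}
\]
converges in law to the decreasingly ordered eigenvalues of $\Xi+\Pi$, where $\Pi$ is diagonal with entries $\pi_a$.
\end{theoremstar}

\textbf{Sharpness.} Theorem \ref{t3} is false if $o$ is replaced by $O$ in \eqref{adm}. Take Gaussian data, an identity bulk and $p/n\to c>0$.

For one spike, put $c_n=(p-1)/n$. Admissibility is then equivalent to $n^{1/3}(\lambda_1-1-\sqrt{c_n})\to\infty$. If this quantity has a finite positive limit, the scale in Theorem \ref{t3} is of order $n^{-2/3}$, and the centering is within $O(n^{-2/3})$ of the bulk edge. But $d_1$ is at least the top eigenvalue of $B$, which has a Tracy--Widom limit \citep{J01}. The lower tail of that law is lighter than any normal tail, so the normal limit fails.

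For two distant spikes at relative distance of order $n^{-1/2}$, Theorem 3$^*$ shows that the limit of $d_1$ is that of the top eigenvalue of a $2\times2$ matrix. This is the sum of a normal variable (half the trace) and an independent, nonconstant, nonnegative variable. By Cram\'er's theorem it is not normal.

We do not prove that \eqref{adm} is necessary for every sequence of spectra. In particular, it forces $n-i\gg\sqrt n$, and we make no claim for larger $i$.

\section{Consistent information criteria for estimating $k$}\label{s3}

Let $\bar d_{t+1}=(p-t)^{-1}\sum_{j>t}d_j$. The criterion of \citet{HZGZ} is
\[
\mathrm{GIC}(t)=\frac n2\Big\{\sum_{j\le t}\log d_j+(p-t)\log\bar d_{t+1}\Big\}+\gamma t\Big(p-\frac t2+\frac12\Big).
\]
Put $f(x)=x-1-\log x$, $\psi(x)=x+cx/(x-1)$ and $\varphi(x)=f(\psi(x))/(2c)$.

\begin{theorem}\label{t4}
Suppose Assumption \ref{a1} holds, $p/n\to c>0$, $\lambda_{k+1}=\dots=\lambda_p=1$ and $1\le k\le K_n=o(n)$. Suppose that the constants $\lambda_*$ and $\gamma$ satisfy $\lambda_k\ge\lambda_*>1+\sqrt c$ and $\varphi(1+\sqrt c)<\gamma<\varphi(\lambda_*)$. Then, with high probability, $k$ is the unique minimizer of $\mathrm{GIC}$ over $\{0,\dots,K_n\}$.
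\end{theorem}

The gap condition is that of \citet[Theorem 5]{HZGZ}. Their restrictions $k=o(n^{1/3})$ and $k=o(n^{1/4})$ are no longer needed.

\newpage
\setcounter{section}{0}\setcounter{lemma}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\Large\bf Supplementary Materials}\end{center}

Throughout, $n$ is large and $C$ denotes constants that do not depend on $n$.

\section{Auxiliary Lemmas}

We write $d_j(\Sigma)$ to show the dependence on $\Sigma$, with $Y$ held fixed.

\begin{lemma}\label{lin}
(a) If $\Sigma\preceq\Sigma'$, then $d_j(\Sigma)\le d_j(\Sigma')$. If also $\Sigma'-\Sigma$ has rank at most $r$, then $d_{j+r}(\Sigma')\le d_j(\Sigma)$.

(b) Let $B$ be symmetric, $zI-B$ invertible and $\Lambda\succ0$. The number of eigenvalues of $B+Z\Lambda Z^\top/n$ above $z$ equals the corresponding number for $B$ plus the number of positive eigenvalues of $Z^\top(zI-B)^{-1}Z/n-\Lambda^{-1}$.
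\end{lemma}

\begin{lemma}\label{quad}
Let $y$ have independent entries, each distributed as $Y_{11}$ or as $\cN(0,1)$, and put $\kappa_j=\E y_j^4-3$. Let $M,M'$ be symmetric.

(a) $\operatorname{Cov}(y^\top My,y^\top M'y)=2\tr MM'+\sum_j\kappa_jM_{jj}M'_{jj}$. In particular, $\operatorname{Var}(y^\top My)\le C\|M\|_F^2$ and $\E(v^\top y)^4\le C|v|^4$.

(b) $\E(\sum_{i\ne j}M_{ij}y_iy_j)^4\le C\|M\|_F^4$.

(c) The variables $(v^\top y)^4$ and $\{\sum_jv_j(y_j^2-1)\}^2$ are uniformly integrable over all dimensions and all $|v|\le1$.
\end{lemma}

\begin{lemma}\label{mart}
For $q\in\{2,4\}$ and vector martingale differences $m_t$,
$\E\max_t\|\sum_{s<t}m_s\|_q^2\le12\sum_t\E\|m_t\|_q^2$.
\end{lemma}

\begin{lemma}\label{stab}
Let $(J,1)$ be admissible, $N=N_J(1)$, and $\mu=1+x/\sqrt N$ with $x$ fixed. Then $(J,\mu)$ is admissible, $N_J(\mu)/N\to1$, and $\psi_J(\mu)=\psi_J(1)+\{x+o(1)\}\sqrt N/n$.
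\end{lemma}

These four lemmas are proved in Section \ref{aux}.

\section{Proofs of main results}

We first deduce the theorems from Lemma \ref{key}, which is proved in Section \ref{keyproof}.

\subsection{Proof of Theorem \ref{t2}}

For $\lambda\ge\lambda_k$, let $\Sigma[\lambda]$ be $\Sigma$ with all $k$ spikes replaced by $\lambda$, and put $d_j[\lambda]=d_j(\Sigma[\lambda])$. Setting the first $i-1$ spikes of $\Sigma$ to zero gives a matrix $\preceq\Sigma[\lambda_i]$. Setting the last $k-i$ spikes of $\Sigma[\lambda_i]$ to zero gives a matrix $\preceq\Sigma$. By Lemma \ref{lin}(a),
\begin{equation}\label{sand}
d_k[\lambda_i]\le d_i\le d_1[\lambda_i].
\end{equation}
For $\mu\ge\lambda_k$, Assumption \ref{a2} and the Cauchy--Schwarz inequality give
\begin{equation}\label{psib}
\eta\le\psi_n'(\mu)\le1,\qquad 1\le\psi_n(\mu)/\mu\le1+\eta^{-1/2}.
\end{equation}

Take any sequences $\lambda\ge\lambda_k$ and $x\downarrow0$ with $nx^2/k\to\infty$, and put $\mu=(1+x)\lambda$. For both $\Sigma[\lambda]$ and $\Sigma[(1+x)^2\lambda]$, all $|a_j(\mu)|$ are at most $2/x=o(\sqrt n)$, and $N_\emptyset(\mu)\ge\eta n-4k/x^2$. So $(\emptyset,\mu)$ is admissible by \eqref{suff}. In both cases
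\[
\psi_\emptyset(\mu)=\psi_n(\mu)+O(\mu k/(nx))=\psi_n(\lambda)+O(\lambda x).
\]
The first matrix has no eigenvalue above $\mu$, and the second has $k$. By Lemma \ref{key}(i), with high probability,
\[
d_1[\lambda]\le\psi_n(\lambda)+C\lambda x,\qquad d_k[(1+x)^2\lambda]\ge\psi_n(\lambda)-C\lambda x .
\]
Now $\Sigma[\lambda]\succeq(1+x)^{-2}\Sigma[(1+x)^2\lambda]$, and $x\sqrt{n/k}$ may diverge arbitrarily slowly. Hence
\begin{equation}\label{eqsp}
d_1[\lambda]-\psi_n(\lambda)=O_p(\lambda\sqrt{k/n}),\qquad d_k[\lambda]-\psi_n(\lambda)=O_p(\lambda\sqrt{k/n}).
\end{equation}
Together with \eqref{sand}, this proves the first claim.

For the second, take $J=\{1,\dots,k\}$ and let $\beta_1\ge\dots\ge\beta_n$ be the eigenvalues of $B$. By the assumed gap, there is a constant $c_1>0$ such that $a_j(\mu)\le C$ for $j>k$, and $\psi_n'(\mu)\ge\eta/2$, whenever $\mu\ge(1-c_1)\lambda_k$. For such $\mu$ the pair $(J,\mu)$ is admissible. By Lemma \ref{key}(i), with high probability,
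\[
\beta_1<\psi_n((1-c_1)\lambda_k)\le\psi_n(\lambda_i)-c_1\eta\lambda_i/2 .
\]
Put $\phi(z)=n^{-1}\tr(zI-B)^{-1}$. Lemma \ref{key}(iii) gives $\lambda_i\phi(\psi_n(\lambda_i))=1+o_p(n^{-1/2})$. With high probability, $|\phi'|\le C\lambda_i^{-2}$ between $\psi_n(\lambda_i)$ and $d_i$. So $\lambda_i\phi(d_i)=1+O_p(\sqrt{k/n})$. Finally, $d_i\phi(d_i)=1+n^{-1}\sum_j\beta_j/(d_i-\beta_j)$ and $\beta_{j+k}\le d_{j+k}\le\beta_j$. Therefore
\[
|d_i\phi(d_i)-d_i/\check\lambda_i|\le\frac{k\beta_1}{n(d_i-\beta_1)}=O_p(k/n),
\]
and the second claim follows. \qed

\subsection{Proof of Theorem \ref{t1}}

Assume (a) and fix $x>0$. Choose a fixed $K$ so large that $\psi_n(\lambda)/\lambda\le1+x$ for all $\lambda\ge\lambda^\circ=(1+x)^K\lambda_k$; this is possible because $p\le n/\eta$. Apply \eqref{eqsp} at the points $(1+x)^s\lambda_k$, $0\le s\le K$. Both $d_j[\lambda]$ and $\psi_n(\lambda)$ increase with $\lambda$, and $\psi_n((1+x)\lambda)\le(1+x)\psi_n(\lambda)$. So, uniformly on $[\lambda_k,\lambda^\circ]$, the ratios $d_1[\lambda]/\psi_n(\lambda)$ and $d_k[\lambda]/\psi_n(\lambda)$ are within $x+o_p(1)$ of $1$.

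For $\lambda\ge\lambda^\circ$, we have $P\preceq\Sigma[\lambda]/\lambda\preceq\Sigma[\lambda^\circ]/\lambda^\circ$ with $P=\sum_{j\le k}u_ju_j^\top$. Also $d_k(P)\pto1$, by \eqref{eqsp} for a zero bulk. So the same bound holds uniformly for these $\lambda$. Now \eqref{sand} gives (b), and (b) clearly implies (c).

If (a) fails, then $k\ge2c_1n$ along a subsequence, for a constant $0<c_1\le\eta/8$. Put $k'=\lfloor c_1n\rfloor$ and $\mu=(1+n^{-1/4})\lambda_k$. Form $\Sigma'$ from $\Sigma$ by setting the first $k-1-k'$ spikes to zero and replacing each of the next $k'$ by $\max(\lambda_j,2\mu)$. By Lemma \ref{lin}(a), $d_k\le d_{k'+1}(\Sigma')$. For $\Sigma'$, the $k'$ eigenvalues above $\mu$ have $a_j\in[-2,-1)$, and the others have $0\le a_j\le n^{1/4}$. Thus $N_\emptyset(\mu)\ge\eta n-4k'-\sqrt n\ge\eta n/3$, and \eqref{suff} holds. By Lemma \ref{key}(i), with high probability,
\[
d_k\le\psi_n(\mu)+\mu(n^{1/4}-k')/n=\psi_n(\lambda_k)-\{c_1+o(1)\}\lambda_k .
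\]
By \eqref{psib}, (c) fails. \qed

\subsection{Proof of Theorem 3$^*$}

Rescale so that $\lambda_i=1$, and let $B,R$ be as in Lemma \ref{key} with $\mu=1$. Put
\[
Z=YU,\qquad z(x)=\psi_J(1)+\frac{x\sqrt N}{n},\qquad K(x)=\sqrt N\big\{n^{-1}Z^\top(z(x)I-B)^{-1}Z-I\big\}.
\]
Then $K(0)\dto\Xi$. Since $\|R\|\sqrt N/n\pto0$, for every bounded set of $x$, with high probability $B$ has exactly $r$ eigenvalues above each $z(x)$. Moreover, uniformly on that set,
\begin{equation}\label{Kx}
K(0)-K(x)=\frac{xN}{n^2}Z^\top R\Big(I+\frac{x\sqrt N}{n}R\Big)^{-1}RZ=x\{Q+o_p(1)\|Q\|\},
\end{equation}
where $Q=Nn^{-2}Z^\top R^2Z$.

We claim that $Q\pto I$. Fix $x>0$ and put $\mu=1+x/\sqrt N$. By Lemma \ref{stab}, $\psi_J(\mu)=z(x')$ with $x'\to x$. Lemma \ref{key}(ii) at $\mu$ says that $\Xi_x:=\mu K(x')+xI\dto\Xi$. By \eqref{Kx},
\[
\mu x'\{Q+o_p(1)\|Q\|\}=\mu K(0)-\Xi_x+xI .
\]
So $Q=O_p(1)$, and then $Q-I=\{K(0)-\Xi_x\}/x+o_p(1)$. The limit law of $\Xi_x$ does not depend on $x$, and $x$ can be taken arbitrarily large. This proves the claim.

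Let $\Lambda$ be diagonal with entries $\lambda_j$, $j\in J$, so that $Y\Sigma Y^\top/n=B+Z\Lambda Z^\top/n$. By Lemma \ref{lin}(b), the number of $d_j$ above $z(x)$ is $r$ plus the number of positive eigenvalues of
\[
K(x)+\sqrt N(I-\Lambda^{-1})=K(0)+\Pi-xI+o_p(1),
\]
uniformly for bounded $x$. Hence $n\{d_{r+a}-z(0)\}/\sqrt N$ differs by $o_p(1)$ from the $a$-th largest eigenvalue of $K(0)+\Pi$. \qed

\subsection{Proof of Theorem \ref{t3}}

Take $\lambda_i=1$ and $J=\{i\}$. Since $s^2\ge\min(2,\nu_4-1)$, Theorem 3$^*$, applied along subsequences on which $s$ converges, gives the first claim. Put $X=n\{d_i-\psi_J(1)\}/\sqrt N=O_p(1)$ and $R'=(d_iI-B)^{-1}=R(I+X\sqrt NR/n)^{-1}$. Lemma \ref{key}(iii) gives
\[
\tr R'=n-\frac{n}{\sqrt N}\{X+o_p(1)\},\qquad \tr R'^2=\frac{n^2}{N}\{1+o_p(1)\},\qquad \|R'\|=o_p\Big(\frac n{\sqrt N}\Big).
\]
The eigenvalues $\beta_j$ of $B$ satisfy $d_1\ge\beta_1\ge d_2\ge\dots\ge d_n\ge\beta_n$. For $q=1,2$, the function $x\mapsto(d_i-x)^{-q}$ is monotone on each side of $d_i$. So on each side, the sums over the $d_j$ and over the $\beta_j$ differ by at most $\|R'\|^q$, and
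\[
\Big|\sum_{j\le n,\,j\ne i}(d_i-d_j)^{-q}-\tr R'^q\Big|\le2\|R'\|^q .
\]
It follows that $\sqrt N(\hat\lambda_i-1)=X+o_p(1)$ and $\hat N/N\pto1$. \qed

\subsection{Proof of Corollary \ref{c1}}

At $\mu=\lambda_i$, we have $|a_j+1|\le(c_0^{i-j}-1)^{-1}$ for $j<i$, and $0\le a_j\le(c_0^{j-i}-1)^{-1}$ for $i<j\le k+1$. Hence all $a_j$ are bounded, and
\[
N_{\{i\}}(\lambda_i)=n\psi_n'(\lambda_i)-i+O(1),\qquad\psi_{\{i\}}(\lambda_i)=\psi_n(\lambda_i)-\lambda_i\{i+O(1)\}/n .
\]
Part (i) follows from \eqref{suff} and Theorem \ref{t3}, and it gives the ``if'' half of (ii).

Suppose $i\ge c_1\sqrt n$ along a subsequence, with $c_1>0$. Put $i'=\lfloor c_1\sqrt n\rfloor$, and form $\Sigma'$ by setting the first $i-i'$ spikes to zero. Then $d_i\le d_{i'}(\Sigma')$. By the same computation for $\Sigma'$, the statistic in (ii) is bounded above by an asymptotically standard normal variable minus $c_1/\sigma(\psi_n'(\lambda_i))$. This shift is bounded away from zero, so the limit cannot be $\cN(0,1)$. \qed

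\subsection{Proof of Theorem \ref{t4}}

Take $J=\{1,\dots,k\}$, let $\beta_1=\|B\|$, and put $b=(1+\sqrt c)^2=\psi(1+\sqrt c)$. Theorem \ref{t1} gives $d_k\ge\psi(\lambda_*)-o_p(1)$. Lemma \ref{key}(i), with fixed $\mu$ arbitrarily close to $1+\sqrt c$ from above, gives $d_{k+1}\le\beta_1\le b+o_p(1)$. For $k\le t\le K_n$, Lemma \ref{lin}(a) gives $\tr B-t\beta_1\le\sum_{j>t}d_j\le\tr B$. Also $\tr B/p\pto1$, by Lemma \ref{quad}(a). So $\bar d_{t+1}\pto1$ uniformly in such $t$.

For $s<t$ with $k\le t\le K_n$, put $x_j=d_j/\bar d_{t+1}\ge1$ for $s<j\le t$, and let $\bar x$ be their mean. With $r=t-s$ and $q=p-s$, uniformly,
\[
\frac2n\{\mathrm{GIC}(s)-\mathrm{GIC}(t)\}=q\log\Big\{1+\frac{r(\bar x-1)}q\Big\}-\sum_{s<j\le t}\log x_j-r\{2c\gamma+o(1)\}.
\]
If $s=k$, the right side is at most $\sum_jf(x_j)-r\{2c\gamma+o(1)\}\le r\{f(b)-2c\gamma+o_p(1)\}$. This is negative with high probability, for all $t$ at once.

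If $t=k$, choose a constant $x_0\in(1,\psi(\lambda_*))$ with $f(x_0)>2c\gamma$. With high probability $\bar x\ge x_0$ for all $s$. By Jensen's inequality, $\sum_j\log x_j\le r\log\bar x$. The function $q\log\{1+r(x-1)/q\}-r\log x$ is increasing for $x\ge1$, and $r/q\to0$. So the right side is at least $r\{f(x_0)-2c\gamma+o(1)\}>0$. \qed

\subsection{Proof of Lemma \ref{key}}\label{keyproof}

In Steps 1--6 we allow some columns of $Y$ to be standard normal, as in Lemma \ref{quad}. The term $(\nu_4-3)\omega_{abcd}$ is then read as the limit of $(N/n)\sum_j\kappa_jU_{ja}U_{jb}U_{jc}U_{jd}$. For part (i) alone, take $m=0$ and ignore $V$ and $F$ below.

\medskip\noindent\textbf{Step 1: the interpolation.}
Rescale so that $\mu=1$, and put
\[
A=\Sigma_0(I-\Sigma_0)^{-1},\qquad G_0=A/n,\qquad\theta=\psi_J(1)=1+\tr G_0 .
\]
Each $a_j$ lies outside $[-1,0)$, so $a_j\ge-a_j^2$ and $\theta\ge N/n>0$. For symmetric $W$ with $I-G_0W$ invertible, define
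\[
G=(I-G_0W)^{-1}G_0,\qquad V=(I-G_0W)^{-1}U,\qquad F=U^\top WV .
\]
Both $G$ and $F$ are symmetric, and $G$ has the rank of $G_0$. For symmetric $W'=W+E$, we have $I-G_0W'=(I-G_0W)(I-GE)$. So if $I-GE$ is invertible, the values at $W'$ are
\begin{equation}\label{upd0}
G'=(I-GE)^{-1}G,\qquad V'=(I-GE)^{-1}V,\qquad F'=F+V^\top EV' .
\end{equation}
The last identity follows by subtracting $F=V^\top W(I-G_0W')V'$ from $F'=V^\top(I-WG_0)W'V'$.

Let $G_t,V_t,F_t$ be the values at $W_t=\theta^{-1}\sum_{l\le t}y_ly_l^\top-tI$, for $0\le t\le n$. Thus $V_0=U$ and $F_0=0$. At the other end,
\[
I-G_0W_n=(I-\Sigma_0)^{-1}\{I-\Sigma_0Y^\top Y/(n\theta)\}.
\]
Put $S_0=\Sigma_0^{1/2}Y^\top Y\Sigma_0^{1/2}/n$, which has the same nonzero eigenvalues as $B$. If $I-G_0W_n$ is invertible, then $R$ exists, and since $\Sigma_0U=0$,
\begin{equation}\label{end}
G_n=\frac\theta n\Sigma_0^{1/2}(\theta I-S_0)^{-1}\Sigma_0^{1/2},\qquad F_n=U^\top Y^\top RYU-nI .
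\end{equation}

We now drop the subscript $t$ where possible, and write $y=y_{t+1}$ and $\Delta X=X_{t+1}-X_t$. Put
\[
H=(I+G)^{-1}G,\qquad\tV=(I-H)V,\qquad D=\theta-y^\top Hy,\qquad\chi=\tV^\top yy^\top\tV .
\]
Applying \eqref{upd0} first with $E=-I$ and then with $E=yy^\top/\theta$ gives
\begin{equation}\label{upd}
G_{t+1}=H+\frac{Hyy^\top H}D,\qquad V_{t+1}=\tV+\frac{Hyy^\top\tV}D,\qquad\Delta F=\frac\chi D-V^\top\tV .
\end{equation}

\medskip\noindent\textbf{Step 2: scales and stopping.}
Let $\varepsilon$ be the larger of $\{(n+\tr A^4)/N^2\}^{1/5}$ and $(|n+\tr A^3|/N^{3/2})^{1/3}$. By \eqref{adm}, $\varepsilon\to0$. With $\alpha=\varepsilon\sqrt N$,
\begin{equation}\label{init}
n+\tr A^4\le\varepsilon\alpha^4,\qquad|n+\tr A^3|\le\alpha^3 .
\end{equation}
Put $\rho=1-N/n\in[0,1)$, and define the deterministic sequences
\[
L=L_t=n-\rho t,\qquad\ell=L^{-1/2},\qquad h=\alpha/L,\qquad g=n/L .
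\]
We have $N\le L\le n\le\alpha^4$. Also $\sum_{t<n}L^{-q}\le CN^{1-q}$ for fixed $q>1$: use $N\ge n/2$ if $\rho\le1/2$, and compare with an integral otherwise. Consequently
\begin{equation}\label{scales}
\ell^{3/2}\le h\le\varepsilon\ell,\qquad\sum_{t<n}h^2\le C\varepsilon^2,\qquad\sum_{t<n}h\ell\le C\varepsilon .
\end{equation}
We often use the consequences $\ell^3\le h^2$ and $\ell^2\le h\le\ell=o(1)$.

Write $T_r=\tr G^r$, $\delta=T_1-\tr G_0$ and $e=T_2-\rho/L$. Call time $t$ \emph{good} if
\begin{equation}\label{good}
\begin{gathered}
|\delta|\le h,\qquad|e|\le h^2,\qquad|L^3T_3-\tr A^3-\rho^3t|\le\alpha^3,\qquad T_4\le h^4,\\
|\diag(G-G_0)|\le h,\qquad\|g^{-1}V^\top V-I\|\le1 .
\end{gathered}
\end{equation}
Time $0$ is good. At a good time,
\begin{equation}\label{norms}
\|G\|\le h,\quad T_2\le2\ell^2,\quad\|G^r\|_F\le h^r\ (r\ge2),\quad\tr|G|^r\le C\ell h^{r-1}\ (r\ge3).
\end{equation}
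The last bound comes from $\tr|G|^3\le(T_2T_4)^{1/2}$. The same bounds hold for $H$ up to constants, and $\|\tV\|^2\le Cg$. Since $0\le n-\rho^3t\le L+2N\le3L$, \eqref{init} and \eqref{good} also give
\begin{equation}\label{T3}
|T_3|\le3L^{-2}+2h^3 .
\end{equation}

Put $\xi_r=y^\top H^ry-\tr H^r$, and call the step from $t$ \emph{regular} if $|\xi_1|\le1/4$ and $|\xi_2|\le h$. At a good time $D=1-\delta-\xi_1+O(\ell^2)$. So on a regular step,
\begin{equation}\label{D}
\tfrac12\le D\le\tfrac32,\qquad D^{-1}=1+O(|\xi_1|+h),\qquad D^{-1}=1+\delta+\xi_1+O(\xi_1^2+\ell^2).
\end{equation}
We run \eqref{upd} from $t=0$, and stop at the first time $\tau$ at which $t=n$, or $t$ is not good, or the step from $t$ is not regular. Let $\mathcal A_t$ be the event that time $t$ is reached and is good. It is determined by $y_1,\dots,y_t$. Write $\E_t$ for conditional expectation given these vectors. On $\mathcal A_t$, Lemma \ref{quad}(a) gives
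\begin{equation}\label{xi}
\E_t\xi_1^2\le C\ell^2,\qquad\E_t\xi_r^2\le Ch^{2r}\ (r\ge2),\qquad\E_t\|\chi\|^2\le Cg^2 .
\end{equation}

Irregular steps are rare. On $\mathcal A_t$, the conditional probability of $|\xi_2|>h$ is at most $Ch^2$. Split
\[
\xi_1=\sum_j(G_0)_{jj}(y_j^2-1)+\sum_j(H-G_0)_{jj}(y_j^2-1)+\sum_{i\ne j}H_{ij}y_iy_j .
\]
We bound the conditional probability that each sum exceeds $1/12$ in absolute value. For the first it is $o(1/n)$, by Lemma \ref{quad}(c), since $|\diag G_0|^2\le1/n$. For the second it is at most $Ch^2$, since $|\diag(H-G_0)|\le Ch$. For the third it is at most $C\ell^4\le Ch^2$, by Lemma \ref{quad}(b). Summing over $t$,
\begin{equation}\label{irr}
\mathbb P(\tau<n\text{ and time $\tau$ is good})\le o(1)+C\varepsilon^2 .
\end{equation}

The following notation keeps track of errors. For a deterministic sequence $x=x_t$, a quantity is $\cE(x)$ if on $\{t<\tau\}$ it equals $m_t+r_t$, where $m_t$ and $r_t$ are functions of $y_1,\dots,y_{t+1}$ that vanish off $\mathcal A_t$, and
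\[
\E_tm_t=0,\qquad\E_t|m_t|^2\le Cx^2,\qquad\E_t|r_t|\le Cx\ell .
\]
For vectors and matrices the norm is Euclidean unless we specify $\ell^4$. In particular, a term of size $O(x\ell)$ is $\cE(x)$. Lemma \ref{mart} and \eqref{scales} show that
\begin{equation}\label{sum}
X_t=\cE(h)\quad\Longrightarrow\quad\max_{t\le\tau}\Big|\sum_{s<t}X_s\Big|=O_p(\varepsilon).
\end{equation}
We also use the following consequence of \eqref{D} and \eqref{xi}:
\begin{equation}\label{rule}
\E_t|X|^2\le Cx^2\text{ on }\mathcal A_t\quad\Longrightarrow\quad X/D=\E_tX+\cE(x).
\end{equation}
Indeed, take $m_t=X-\E_tX$, and bound $X(D^{-1}-1)$ by the Cauchy--Schwarz inequality.

\medskip\noindent\textbf{Step 3: the traces.}
For $2\le r\le5$, put $w_r=y^\top H^ry/D=(\tr H^r+\xi_r)/D$. By \eqref{norms}, $|\tr H^r|\le Ch^{r-2}\ell^2$ and $\tr H^r=T_r+O(h^r\ell)$. Since $\ell^3\le h^2$, \eqref{D} shows that on a regular step
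\[
w_r-(1+\delta)T_r=(\xi_r+\xi_1\tr H^r)+O\{h^r\ell+h^{r-2}\ell^2\xi_1^2+|\xi_r|(|\xi_1|+h)\}.
\]
By \eqref{xi}, this difference is $\cE(h^r)$. As $|\xi_1|\le1/4$, its conditional second moment, restricted to regular steps, is at most $Ch^{2r}$. On a regular step we also have $|w_r|\le Ch^{r-2}y^\top H^2y\le Ch^{r-1}$ and $|T_r|\le Ch^{r-1}$.

Now expand a product in the bounded variables $w_r/h^{r-1}$ to first order. The second-order remainder has conditional mean $O(h^2)=O(h\ell)$. So, if $\sum_{j=1}^q(r_j-1)=r\le4$,
\[
w_{r_1}\cdots w_{r_q}=(1+\delta)^qT_{r_1}\cdots T_{r_q}+\cE(h^{r+1}).
\]
For $r\ge2$ the factor $(1+\delta)^q$ may be dropped. Indeed, for $q=1$ we have $|\delta T_{r+1}|\le Ch^{r+1}\ell$. For $q\ge2$ we have $|\delta T_{r_1}\cdots T_{r_q}|\le Ch^{r-1}\ell^4\le Ch^{r+1}\ell$.

By \eqref{upd}, $\tr G_{t+1}^r-\tr H^r$ equals, for $r=1,2,3,4$ respectively,
\[
w_2,\qquad2w_3+w_2^2,\qquad3w_4+3w_2w_3+w_2^3,\qquad4w_5+4w_2w_4+2w_3^2+4w_2^2w_3+w_2^4 .
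\]
By \eqref{norms}, $\tr H^r=T_r-rT_{r+1}+O(h^{r+1}\ell)$. The terms $rT_{r+1}$ cancel, and we get the closed system
\begin{align*}
\Delta T_1&=\delta T_2+\cE(h^2),&\Delta T_3&=3T_2T_3+T_2^3+\cE(h^4),\\
\Delta T_2&=T_2^2+\cE(h^3),&\Delta T_4&=4T_2T_4+2T_3^2+4T_2^2T_3+T_2^4+\cE(h^5).
\end{align*}
Substitute $T_2=\rho/L+e$ with $|e|\le h^2$, and use $\Delta(\rho/L)=\rho^2/L^2+O(h^4)$. In the equation for $T_3$ use $|T_3|\le C\ell h^2$, and in that for $T_4$ use \eqref{T3}. This gives
\begin{align*}
\Delta\delta&=\rho\delta/L+\cE(h^2),&\Delta T_3&=3\rho T_3/L+\rho^3/L_{t+1}^3+\cE(h^4),\\
\Delta e&=2\rho e/L+\cE(h^3),&\Delta T_4&=4\rho T_4/L+O(L^{-4})+\cE(h^5).
\end{align*}
Since $(1-\rho/L)^r(1+r\rho/L)=1+O(\ell^4)$,
\begin{equation}\label{intf}
\Delta X=r\rho X/L+X'\quad\Longrightarrow\quad\Delta(L^rX)=L_{t+1}^rX'+O(L^r\ell^4|X|).
\end{equation}
In each of the four cases, $\ell^4|X|\le Ch^{r+1}\ell$ and $L^r\cE(h^{r+1})=\alpha^r\cE(h)$. Summing with \eqref{sum} and using \eqref{init}, we obtain, uniformly for $t\le\tau$,
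\begin{equation}\label{imp1}
\begin{gathered}
L\delta=O_p(\varepsilon\alpha),\qquad L^2e=O_p(\varepsilon\alpha^2),\qquad L^3T_3-\tr A^3-\rho^3t=O_p(\varepsilon\alpha^3),\\
L^4T_4\le\tr A^4+Cn+O_p(\varepsilon\alpha^4)=O_p(\varepsilon\alpha^4).
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Step 4: the diagonal of $G$ and the matrix $V$.}
For a positive nonincreasing sequence $c_t$ and any norm, summation by parts gives
\begin{equation}\label{abel}
c_t|X_t-X_0|\le2\max_{s\le t}\Big|\sum_{l<s}c_{l+1}\Delta X_l\Big| .
\end{equation}
By Lemma \ref{quad}(a),
\[
\E_t|\diag(Hyy^\top H)|^2=\E_t\|Hy\|_4^4\le C\sum_j\{(H^2)_{jj}\}^2\le Ch^4 .
\]
Also $\|G-H-H^2\|_F\le Ch^3$. So \eqref{upd} and \eqref{rule} give $\Delta\diag G=\cE(h^2)$.

Let $v,\tilde v,u$ be corresponding columns of $V,\tV,U$. Then $\Delta v=Hyy^\top\tilde v/D-H\tilde v-H^2v$. By the Cauchy--Schwarz inequality, $\E_t\|Hyy^\top\tilde v\|_4^2\le Ch^2g$. So \eqref{rule} gives $\Delta v=\cE(h\sqrt g)$ in the $\ell^4$ norm. Apply \eqref{abel} with $c_t=1/h$ and with $c_t=g^{-1/2}$, and then \eqref{sum}. Uniformly for $t\le\tau$,
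\begin{equation}\label{imp2}
|\diag(G-G_0)|=O_p(\varepsilon h),\qquad\|v-u\|_4=O_p(\varepsilon\sqrt g).
\end{equation}

Next, $V=(I+G)\tV$ and \eqref{upd} give
\[
\Delta(V^\top V)=\frac{\tV^\top(Hyy^\top+yy^\top H)\tV}{D}-2\tV^\top H\tV+\frac{y^\top H^2y}{D^2}\chi+O(gh^2).
\]
By \eqref{rule}, the first two terms sum to $\cE(gh)$. On a regular step,
\[
y^\top H^2y/D^2-T_2=O\{|\xi_2|+h^2\ell+\ell^2(|\xi_1|+h)\},
\]
and this bound has conditional $L^2$ norm $O(h^2)$. So the third term is $T_2\chi+\cE(gh)=\rho V^\top V/L+\cE(gh)$. By \eqref{intf}, $\Delta(g^{-1}V^\top V)=\cE(h)$. Hence, uniformly for $t\le\tau$,
\begin{equation}\label{imp3}
g^{-1}V^\top V=I+O_p(\varepsilon).
\end{equation}

\medskip\noindent\textbf{Step 5: proof of (i).}
The estimates \eqref{imp1}, \eqref{imp2} and \eqref{imp3} improve every bound in \eqref{good} by a factor $O_p(\varepsilon)$, up to and including time $\tau$. So time $\tau$ is good with high probability, and \eqref{irr} gives $\mathbb P(\tau=n)\to1$.

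On this event, join $W_t$ to $W_t-I$, and $W_t-I$ to $W_{t+1}$, by line segments. For $s\in[0,1]$, the matrix $I+sG$ is invertible, and $\det(I-sHyy^\top/\theta)=1-s+sD/\theta>0$. So along the whole path, $G$ is a continuous symmetric matrix of constant rank. Its number of negative eigenvalues is therefore constant. For $G_0$ this number is $\#\{j\notin J:\lambda_j>1\}$. The range of $S_0$ lies in that of $\Sigma_0$, so by \eqref{end} the number for $G_n$ is the number of eigenvalues of $B$ above $\theta$. This proves (i).

\medskip\noindent\textbf{Step 6: proof of (ii).}
Put $\zeta=\xi_1/(1-\xi_1)$ if $|\xi_1|\le1/4$, and $\zeta=0$ otherwise. Set $\chi=\zeta=0$ off $\mathcal A_t$. On a regular step $D^{-1}=1+\zeta+O(h)$, and $V^\top\tV=\E_t\chi+O(gh)$. So for $t<\tau$,
\[
\Delta F=(\chi-\E_t\chi)+\chi\zeta+O\{h(g+\|\chi\|)\}.
\]
Since $\sum_tgh\le C\varepsilon n/\sqrt N$, the last terms sum to $o_p(n/\sqrt N)$.

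By Lemma \ref{quad}(c), the variables $\|\chi\|^2/g^2$ are conditionally uniformly integrable. Also $\E_t\xi_1^2\le C/N\to0$. Hence, with a deterministic $o(\cdot)$ that is uniform in $t$,
\[
\E_t\{\|\chi\|^2\min(1,\xi_1^2)\}=o(g^2).
\]
In particular $\E_t\|\chi\zeta\|^2=o(g^2)$. We have $|\zeta-\xi_1|\le4|\xi_1|\min(1,|\xi_1|)$, and $\E_t(\chi\xi_1)=O(gh)$ by Lemma \ref{quad}(a). The Cauchy--Schwarz inequality then gives $\E_t(\chi\zeta)=o(g\ell)$. Since $\sum_tg^2\le Cn^2/N$ and $\sum_tg\ell\le Cn/\sqrt N$, we get $\sum_t\chi\zeta=o_p(n/\sqrt N)$. Therefore
\[
\frac{\sqrt N}nF_n=\frac{\sqrt N}n\sum_{t<n}(\chi-\E_t\chi)+o_p(1).
\]

Fix a symmetric $m\times m$ matrix $M$. On $\mathcal A_t$, the conditional variance of $\tr M\chi$ is
\[
2\tr\{(M\tV^\top\tV)^2\}+\sum_j\kappa_j(\tV M\tV^\top)_{jj}^2=2g^2\tr M^2+\sum_j\kappa_j(UMU^\top)_{jj}^2+o_p(g^2),
\]
uniformly in $t$. Here we used \eqref{imp2}, \eqref{imp3}, H\"older's inequality, $\|\tV-V\|\le Ch\sqrt g$ and $g\ge1$. Since $\sum_{t<n}(L_tL_{t+1})^{-1}=1/N$, we have $\sum_{t<n}g^2=\{1+o(1)\}n^2/N$. So the sum of these variances, multiplied by $N/n^2$, converges in probability to $\operatorname{Var}(\tr M\Xi)$.

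The weights $g\sqrt N/n$ are at most $N^{-1/2}$, and their squares have a bounded sum. Thus uniform integrability gives the conditional Lindeberg condition. A martingale array that satisfies this condition, and whose total conditional variance converges in probability to a constant, is asymptotically normal with that variance \citep[Corollary 3.1]{HH}. The Cram\'er--Wold device and \eqref{end} now give (ii).

\medskip\noindent\textbf{Step 7: proof of (iii).}
Append two independent standard normal columns $\vartheta_1,\vartheta_2$ to $Y$, and pad $\Sigma_0$ with zeros. This changes neither $N$ nor $R$; set $R=0$ when it does not exist. Apply (ii) with $U$ formed by the two new coordinate vectors. The variables $Q_a=\sqrt N(\vartheta_a^\top R\vartheta_a-n)/n$, $a=1,2$, converge jointly to independent $\cN(0,2)$ variables.

They are also i.i.d.\ given $Y$. So the conditional characteristic function $\phi_n(s)$ of $Q_1$ satisfies $\E\phi_n(s)\to e^{-s^2}$ and $\E|\phi_n(s)|^2\to e^{-2s^2}$. Hence
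\[
\E\int|\phi_n(s)-e^{-s^2}|^2e^{-s^2}\,ds\to0 .
\]
Every subsequence therefore has a further one along which, almost surely, the conditional law of $Q_1$ converges to $\cN(0,2)$.

Given $Y$, $Q_1$ is a polynomial of degree at most two in Gaussian variables. All $L^q$ norms of such polynomials, $1\le q<\infty$, are equivalent with dimension-free constants \citep[Theorem 5.10]{Ja}. By the Paley--Zygmund inequality, a tight sequence of them is bounded in every $L^q$. So all conditional cumulants converge. The first, second and fourth are
\[
\frac{\sqrt N}n(\tr R-n),\qquad\frac{2N}{n^2}\tr R^2,\qquad\frac{48N^2}{n^4}\tr R^4 .
\]
Their limits are $0$, $2$ and $0$, which proves (iii). \qed

\section{Proofs of auxiliary lemmas}\label{aux}

\subsection{Proof of Lemma \ref{lin}}
Part (a) is Weyl's inequality \citep[Section 4.3]{HJ} applied to $Y\Sigma Y^\top$ and $Y\Sigma'Y^\top$. For (b), count the negative eigenvalues of
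\[
\begin{pmatrix}zI-B&Z/\sqrt n\\Z^\top/\sqrt n&\Lambda^{-1}\end{pmatrix}
\]
through each of its two Schur complements, using Sylvester's law of inertia. \qed

\subsection{Proof of Lemma \ref{quad}}
Part (a) follows by expanding the products. For the rest we use Burkholder's inequality in the form $\|\sum_j\zeta_j\|_{L^q}^2\le C_q\sum_j\|\zeta_j\|_{L^q}^2$, valid for martingale differences and $q\ge2$. Applying it to $\sum_jy_j\sum_{i<j}M_{ij}y_i$, and then to each inner sum, gives (b).

For (c), write $y_j=y_j'+y_j''$, where $y_j'$ is the centered truncation of $y_j$ at level $K$. Uniformly over $|v|\le1$, the sum $v^\top y'$ is bounded in $L^8$ for each $K$, while $v^\top y''\to0$ in $L^4$ as $K\to\infty$. This proves the first statement. The same argument for $y_j^2-1$, with $L^4$ and $L^2$, proves the second. \qed

\subsection{Proof of Lemma \ref{mart}}
The function $\Phi(x)=\|x\|_q^2$ is continuously differentiable. At $x\ne0$, its second derivative in direction $w$ is at most $6\|w\|_q^2$, by H\"older's inequality. Hence $\Phi(x+w)\le\Phi(x)+\nabla\Phi(x)^\top w+3\Phi(w)$. Iterate, take expectations, and apply Doob's $L^2$ inequality. \qed

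\subsection{Proof of Lemma \ref{stab}}
Write $a_j=a_j(1)$, with sums over $j\notin J$, and let $|s|\le|x|/\sqrt N$. Then $a_j(1+s)=a_j/\{1+s(1+a_j)\}$, and $\max_j|s(1+a_j)|\to0$ by \eqref{adm}. Also by \eqref{adm},
\[
\sum a_j^2(1+a_j)=o(N^{3/2}),\qquad\sum a_j^2(1+a_j)^2+\sum|a_j^3(1+a_j)|\le4\Big(n+\sum a_j^4\Big)=o(N^2).
\]
Taylor expansion gives, uniformly in $s$,
\begin{gather*}
\sum a_j(1+s)^2=\sum a_j^2+o(N),\qquad\sum a_j(1+s)^3=\sum a_j^3+o(N^{3/2}),\\
\sum a_j(1+s)^4\le2\sum a_j^4 ,
\end{gather*}
where $a_j(1+s)$ denotes the value of $a_j(\cdot)$ at $1+s$. This proves admissibility and $N_J(1+s)/N\to1$. Integrating $\psi_J'=N_J/n$ gives the last claim. \qed

\end{document}
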